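# Shear-free inflation with rotating matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact inflationary cosmologies in which matter rotates and expands without shear. An explicit infinite-dimensional family solves the Einstein–Maxwell equations with a cosmological constant and a barotropic fluid. For every inflaton potential there are closed Bianchi IX models with a rotating shear-free fluid of subluminal sound speed. Finally, we construct a closed, future complete universe that obeys the dominant energy condition and whose unique energy frame rotates without shear. In any such Bianchi IX universe the rotation axis must precess and the Hubble rate must grow.

## I. Introduction

Can the matter of an expanding universe rotate? The question goes back to Gödel [1]. The usual microwave background bounds are derived in models where vorticity brings shear with it, so shear-free rotation is a separate case [2]. Its kinematics is well understood. The difficulty is to find matter that sustains it.

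Obukhov, Chrobok and Scherfner [3] found closed Bianchi IX solutions with an arbitrary inflaton potential and a shear-free, rotating, expanding congruence. They later extended them to string cosmology [4]. As we show in Sec. II, these metrics are closed Friedmann metrics in rotating coordinates. The vorticity belongs to a family of observers, while the scalar field is at rest in the Friedmann frame.

There is a strong obstruction to doing better. King and Ellis excluded shear-free tilted perfect fluids in homogeneous models [5]. Bassett [6] has now given a proof of the general shear-free conjecture: a shear-free barotropic perfect fluid with $\mu+p\ne0$, as the only source besides $\Lambda$, cannot both rotate and expand. The review [7] knew of just one shear-free barotropic fluid with both motions, the case $p=-\mu$ of [3].

Other sources have been tried. Scalar and $p$-form fields support exact shear-free anisotropic expansion without rotation, and approximate solutions with it [8]. Tilted Bianchi IX inflation has been studied with a phenomenological energy flux [9]. Shear-free rotating congruences also occur in the generalizations [11] of the Kastor–Traschen solution [10]. These contain no fluid, but they are the closest relatives of our first family.

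Closed rotating worlds also bear on Mach's principle. The examples with rotating matter in [12] and [13] do not expand, and King [14] argued that rotation in a closed universe is compensated.

Here we give three constructions in which the matter itself rotates. Section II sets up the geometry. Section III gives an explicit fluid solution with de Sitter expansion, and Sec. IV puts a rotating fluid into every model of [3]. Together they show that the shear-free theorem fails once a source-free electromagnetic field is present. Section V constructs a closed universe in which the total energy flow rotates. To our knowledge all three are new.

## II. Shear-free geometry

We use signature $(-+++)$ and $8\pi G=1$. As in [15], we describe a shear-free flow through its space of flow lines, an oriented Riemannian 3-manifold $(N,\gamma)$. Let
$$
g=\Omega^{-2}\hat g,\qquad \hat g=-\vartheta^2+\gamma,\qquad \vartheta=d\eta+A. \tag{1}
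$$
Here $\Omega=\Omega(\eta)>0$, and $A$ is an $\eta$-dependent, divergence-free 1-form on $N$. Vector operations refer to $\gamma$, and juxtaposed 1-forms are symmetrized. A prime denotes $\partial_\eta$, and $\ell=\Omega'/\Omega$.

The flow $u=\Omega\,\partial_\eta$ has proper time $dt=R\,d\eta$ and rest-space metric $R^2\gamma$, where $R=1/\Omega$. It is therefore shear-free. Its Hubble rate and vorticity are
$$
H=\dot R/R=-\Omega',\qquad \omega=\tfrac12\Omega|W|,\qquad W=\operatorname{curl}A-A\times A'. \tag{2}
$$
The slices $\eta=\text{const}$ are spacelike when $|A|<1$.

Let $r$ be the Ricci tensor of $\gamma$, and put $Z=\operatorname{sym}\nabla A-AA'$ and $Y=Z'-2\ell Z$. The Appendix shows that
$$
\mathrm{Ric}=\lambda g+2\vartheta q+\Sigma, \tag{3}
$$
where
$$
q=-\tfrac12\operatorname{curl}W+\tfrac12A\times W'+(A'-\ell A)\times W-2\frac{\Omega''}{\Omega}A, \tag{4}
$$
$$
\Sigma=r+Y-(\operatorname{tr}Y)\gamma+2\frac{\Omega''}{\Omega}(\gamma+A\otimes A)+|W|^2\gamma-\tfrac12W\otimes W, \tag{5}
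$$
$$
\frac{\lambda}{\Omega^2}=\operatorname{tr}(Z'-4\ell Z)-\tfrac12|W|^2-(3-|A|^2)\frac{\Omega''}{\Omega}+3\ell^2(1-|A|^2). \tag{6}
$$

We call $u$ an *energy frame* if $q=0$, so that it sees no energy flux. The total density and principal pressures are then
$$
\mu_{\rm tot}=\lambda+\tfrac12\Omega^2\operatorname{tr}\Sigma,\qquad \mu_{\rm tot}+p_i=\Omega^2\Sigma_i, \tag{7}
$$
with $\Sigma_i$ the eigenvalues of $\Sigma$. The null energy condition becomes $\Sigma\ge0$. If $\Sigma>0$, then $u$ is the only timelike Ricci eigendirection, and its vorticity is an invariant of the spacetime.

Suppose that $A=v(\eta)e$, where $e$ is a Beltrami field: $\operatorname{curl}e=be$ with constant $b>0$. Then $W=bve$, and (3)–(5) become
$$
\mathrm{Ric}=\lambda g+P(d\eta^2+\hat g)+r-\tfrac12b^2\gamma+(v'-2\ell v)\operatorname{sym}\nabla e+m\,(|e|^2\gamma-e\otimes e), \tag{8}
$$
$$
P=2\Omega''/\Omega+\tfrac12b^2,\qquad m=(vv')'-2\ell vv'+b^2v^2. \tag{9}
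$$

For Bianchi IX, $N=SU(2)$ has an invariant orthonormal coframe with $de^1=b_1e^2\wedge e^3$ and cyclically, where $b_i>0$. On invariant fields, curl acts as $B=\operatorname{diag}(b_1,b_2,b_3)$, and [16]
$$
r=B^2-\tfrac12(\operatorname{tr}B^2)\gamma+\operatorname{cof}B,\qquad (\operatorname{sym}\nabla A)(X,X)=X\cdot B(A\times X). \tag{10}
$$
In the axisymmetric case $b_1=b$, $b_2=b_3$, the form $e=e^1$ is Killing. With $\gamma_\perp=\gamma-e^2$ (here $e^2$ means $e\otimes e$), we have $r=\frac12b^2\gamma+c\gamma_\perp$, where $c=b(b_2-b)$. Moreover,
$$
\hat g=-\frac{d\eta^2}{1-v^2}+(1-v^2)\Big(e-\frac{v\,d\eta}{1-v^2}\Big)^2+\gamma_\perp . \tag{11}
$$
A time-dependent shift along the Killing field removes $d\eta$ from the bracket.

The solutions of [3] have constant $v=v_0$ and $c=-b^2v_0^2$. In their notation, $v_0=|\nu_1|/k_1$ and $b=k_1/k_2^2$. For these values the spatial metric in (11) is round, so the spacetime is Friedmann. The factor $k_1/k_2=(1-v_0^2)^{-1/2}$, read in [3] as an enhancement of inflation, is the Lorentz factor between two clocks.

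## III. Rotating fluid with de Sitter expansion

We first take a cosmological constant, a Maxwell field and a perfect fluid as sources. Let $N$ be an open subset of the unit 3-sphere, so that $r=2\gamma$, and let $e$ be any Beltrami field on $N$.

The choice $v=\Omega^2$ removes $\nabla e$ from (8). Setting $P=0$ gives $\Omega'^2=H_0^2-b^2\Omega^2/4$ with a constant $H_0>0$. The metric is then
$$
g=-\Big(dt+\frac{e}{R}\Big)^2+R^2\gamma,\qquad R=\frac{b}{2H_0}\cosh H_0t. \tag{12}
$$
Equations (9) and (6) give $m=2H_0^2\Omega^2$ and $\lambda=3H_0^2-H_0^2\Omega^4|e|^2$. With $\alpha=2-b^2/2$, we obtain
$$
\mathrm{Ric}=3H_0^2\,g+\alpha\gamma+H_0^2\Omega^2\big[|e|^2(\vartheta^2+\gamma)-2e\otimes e\big]. \tag{13}
$$

The last term is electromagnetic. Since $d\eta\wedge e=\vartheta\wedge e$, the field
$$
F=d(\psi e)=\psi'\,\vartheta\wedge e+b\psi\,{*_\gamma e},\qquad \psi=\frac{\sqrt2H_0}{b}\sin b\eta, \tag{14}
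$$
has dual $\pm(\psi'{*_\gamma e}-b\psi\,\vartheta\wedge e)=\pm d(\psi'e/b)$. It therefore solves the source-free Maxwell equations. Its electric and magnetic parts are parallel, and its energy–momentum tensor is
$$
\Omega^2(\psi'^2+b^2\psi^2)\big[\tfrac12|e|^2(\vartheta^2+\gamma)-e\otimes e\big].
$$
This equals the last term of (13).

A perfect fluid contributes $(\mu+p)u\otimes u+\frac12(\mu-p)g$ to the Ricci tensor. This equals $\alpha\gamma$ when
$$
p=-\mu/3,\qquad \mu=\frac{3\alpha}{2R^2}. \tag{15}
$$
The Euler equations follow from the Bianchi identity, and the density is positive for $b<2$.

The fluid has a standard field realization. The projection $U$ onto $S^3=SU(2)$, with Lagrangian $-\frac\alpha2|dU|^2$, contributes the same term $\alpha\gamma$. Its field equation follows from energy–momentum conservation because $dU$ is onto.

It remains to exhibit Beltrami fields with $0<b<2$. Write $\gamma=d\chi^2+\sin^2\!\chi\,d\varphi_1^2+\cos^2\!\chi\,d\varphi_2^2$ and take
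$$
e=h\,d\varphi_2-\frac{\tan\chi}{b}\frac{dh}{d\chi}\,d\varphi_1,\qquad h={}_2F_1\big(\tfrac b2,-\tfrac b2;1;\sin^2\!\chi\big). \tag{16}
$$
The equation $\operatorname{curl}e=be$ reduces to $(\tan\chi\,h_\chi)_\chi=-b^2\tan\chi\,h$, which $h$ solves.

This field is analytic off the great circle $\chi=\pi/2$. It is unbounded near that circle, because $h(\pi/2)=\sin(\pi b/2)/(\pi b/2)\neq0$. Rotated copies with distinct singular circles are linearly independent, by analytic continuation. A closed ball of radius less than $\pi/2$ avoids infinitely many great circles, so it carries an infinite-dimensional space of regular solutions.

**Result 1.** *For $0<b<2$ and every Beltrami field $e$, Eqs. (12), (14) and (15) solve the Einstein–Maxwell–fluid equations with $\Lambda=3H_0^2$. The fluid is barotropic, has $\mu+p>0$, and is the unique energy frame. It is shear-free, with*
$$
H=H_0\tanh H_0t,\qquad \omega=\frac{b|e|}{2R^3}.
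$$

Each source obeys the dominant energy condition. If $|e|<(b/2H_0)^2$ on $N$, then $t$ is a time function and there are no closed causal curves. For $b=2$ the fluid disappears and (12) takes the form found in [11]. We claim no novelty for that case.

## IV. Rotating inflationary models

We now turn to closed worlds containing an inflaton $\phi(\eta)$ with an arbitrary smooth potential $V$. We use the axisymmetric Bianchi IX geometry with $0<v<1$, for which (8) reads
$$
\mathrm{Ric}=\lambda g+P(d\eta^2+\hat g)+(c+m)\gamma_\perp . \tag{17}
$$
We add a perfect fluid moving with $u$, and a circularly polarized wave of the classical Hopf type [17].

The form $\varpi=e^2+ie^3$, built from the second and third coframe elements, satisfies $d\varpi=ib_2\,e\wedge\varpi$. Let $\psi$ solve $\psi'=-ib_2\psi/(1-v)$. Then $j=b_2^2|\psi|^2$ is constant, and
$$
d(\psi\varpi)=\psi'\,(\vartheta-e)\wedge\varpi .
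$$
This 2-form is closed and is an eigenform of the Hodge star. Its real part is thus a source-free null Maxwell field, with energy–momentum tensor $j\Omega^2(1-v)^{-2}(\vartheta-e)^2$.

Einstein's equations require (17) to equal
$$
\phi'^2d\eta^2+Vg+\frac{\mu+p}{\Omega^2}\vartheta^2+\frac{\mu-p}{2}g+\frac{j\Omega^2}{(1-v)^2}(\vartheta-e)^2 .
$$
Substitute $d\eta=\vartheta-ve$ and $\gamma_\perp=\hat g+\vartheta^2-e\otimes e$. The coefficients of $\vartheta e$ and $e\otimes e$ give
$$
2\frac{\Omega''}{\Omega}+\frac{b^2}{2}=\phi'^2+\frac{j\Omega^2}{v(1-v)^2}, \tag{18}
$$
$$
(vv')'-2\ell vv'+b^2v^2+c=-\frac{j\Omega^2}{1-v}. \tag{19}
$$
The coefficients of $\vartheta^2$ and $\hat g$ determine the fluid:
$$
\mu+p=\frac{j\Omega^4}{v}, \tag{20}
$$
$$
\frac{\mu-p}{2}+V=\Omega^2\Big[(1-v^2)\Big(3\ell^2-\frac{\Omega''}{\Omega}\Big)+2\ell vv'+\frac{b^2}{2}(1+v^2)+c\Big]. \tag{21}
$$
The Klein–Gordon equation is
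$$
\Omega^4\big[\Omega^{-2}(1-v^2)\phi'\big]'+dV/d\phi=0. \tag{22}
$$

Equations (18), (19) and (22) form a regular second-order system for $(\Omega,v,\phi)$. Every solution of it solves all the field equations. In particular, the Bianchi identity gives $\mu'=3\ell(\mu+p)$. Wherever $\ell\neq0$ and $j>0$, the density is strictly monotonic, so the fluid is barotropic. By (20), its sound speed is given by
$$
\frac{dp}{d\mu}=\frac13\Big(1-\frac{v'}{\ell v}\Big). \tag{23}
$$

For $j=0$, $v=v_0$, $c=-b^2v_0^2$ and $\mu=p=0$, we recover the system of [3]. Take any of its solutions on a compact interval $I$ where $\Omega'<0$. For small $j>0$, keep $b$, $c$ and the initial data at some $\eta_0\in I$, except for $\Omega'(\eta_0)$. Adjust this value so that $p=\mu/3$ at $\eta_0$.

The implicit function theorem permits the adjustment. Indeed, after $\Omega''$ is eliminated by (18), the right side of (21) has derivative $6(1-v_0^2)\Omega'\ne0$ with respect to $\Omega'$.

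By smooth dependence on parameters, the new solution exists on all of $I$ and differs from the old one by $O(j)$ in $C^2$. Integrating $\mu'=3\ell j\Omega^4/v$ and using (20) and (23), we find uniformly on $I$
$$
\mu=\frac{3j\Omega^4}{4v_0}\big(1+O(j)\big),\qquad \frac p\mu=\frac13+O(j),\qquad \frac{dp}{d\mu}=\frac13+O(j). \tag{24}
$$
Accelerated expansion persists on every compact subinterval where the original model has it. Since $c+m\neq0$ by (19), the total pressure is anisotropic and the spacetime is not Friedmann.

**Result 2.** *For every potential $V$ and every $0<v_0<1$, each compact expanding stage of a solution of [3] is a limit of exact closed non-Friedmann solutions with a null Maxwell field and a barotropic fluid. The fluid has $\mu>0$, $p>0$ and $0<dp/d\mu<1$. It expands without shear and has vorticity $\omega=bv/(2R)\neq0$.*

The rotation need not be slow. Taking $V$ and $\phi$ constant gives closed examples with only $\Lambda$, the fluid and the Maxwell field.

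## V. Closed worlds with a rotating energy frame

In Sec. IV the wave cancels the momentum of the fluid, since by (17) the normal to the slices is an energy frame. We now ask whether the total energy flow of a closed world can rotate without shear.

### A. Necessary conditions

Every invariant shear-free flow on a Bianchi IX spacetime has the form (1), with $\gamma$ and $A$ invariant. To see this, carry the group coordinates along the flow lines. Vanishing shear then says that the rest-space metric is $R^2\gamma$ with $\gamma$ fixed.

Write $A=vn$ with $|n|=1$ and $0<v<1$, and let $J=n\times$ act on $n^\perp$. Decompose $Bn=\beta n+y$ with $y\perp n$, noting that $\beta>0$. Write the $n^\perp$ block of $B$ as $\tau+T$, with $\tau$ a scalar and $T$ trace-free. Primes on vectors in $n^\perp$ will include projection onto $n^\perp$. Define $\zeta\in n^\perp$ by
$$
vn'=-J(y+\zeta). \tag{25}
$$
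Then $W=v(\beta n-\zeta)$, which never vanishes.

As shown in the Appendix, $q=0$ is equivalent to
$$
\frac{\Omega''}{\Omega}=-\tfrac14\big(\beta^2+y\cdot\zeta+2|\zeta|^2\big), \tag{26}
$$
$$
\Big(\frac{v^3\zeta}{\Omega^2}\Big)'=\frac{v^2}{\Omega^2}f,\qquad f=-J\big[(\tau-\beta+T)\zeta-2\beta y\big]. \tag{27}
$$
When these hold,
$$
\Sigma_{nn}=\tfrac12(1-v^2)\,y\cdot\zeta-\operatorname{tr}T^2, \tag{28}
$$
$$
\Sigma_{n\perp}=v'Jy+Ty+\tfrac12\big(\tau-T-(1-v^2)\beta\big)\zeta. \tag{29}
$$

Assume the null energy condition. Then (28) gives $y\cdot\zeta\ge0$. Since $\dot H=-\Omega\Omega''$, Eq. (26) yields
$$
\dot H\ \ge\ \tfrac14\Omega^2(\beta^2+|\zeta|^2)=\omega^2/v^2>0. \tag{30}
$$

If the axis $n$ is constant, then $\zeta=-y$, and (28) forces $y=T=0$ and $\Sigma_{nn}=0$. Since $\Sigma\geq0$, it follows that $\Sigma n=0$. Every vector in the plane of $u$ and $n$ is then a Ricci eigenvector, including the irrotational normal to the slices.

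Thus a unique energy frame can rotate without shear only if its axis precesses. This excludes the whole Bianchi IX class of [2,3], in which $A$ is constant.

### B. Existence

Take $B=\operatorname{diag}(1,2,3)$ and $n_0=(1,0,1)/\sqrt2$. At $n_0$ we have $T=0$, and $y=y_0$ has unit length. We build a solution on $-\delta\le\eta<0$ whose axis tends to $n_0$ at future infinity, $\eta=0$.

Equations (25)–(27) leave $v$ free. For constants $c_1,c_2\ge1$, set
$$
v^2=\tfrac14-c_1\eta^2,\qquad \delta=\delta_0/\max(c_1,c_2).
$$
Here $\delta_0$ is a small absolute constant. Below, $M$ denotes constants independent of $c_1$, $c_2$ and $\delta$.

Complete $n$ to an oriented orthonormal frame $O$ whose other two vectors are parallel along the curve $n(\eta)$. In this frame $J$ is constant, and $\beta,y,\tau,T$ are polynomials in the entries of $O$. Equation (25) becomes $O'=v^{-1}OS$, where $S$ is antisymmetric and linear in $y+\zeta$.

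Given continuous $(O,\zeta)$ with $|O-O_0|\le1$ and $|\zeta|\le1$, let $\Omega$ solve the linear equation (26) with $\Omega(0)=0$ and $\Omega'(0)=-1$. Then $\Omega/|\eta|=1+O(\eta^2)$, and this ratio is Lipschitz in $(O,\zeta)$ in the supremum norm. Consider the equations
$$
O=O_0+\int_0^\eta\frac{OS}{v}\,ds,\qquad 
\zeta=\frac{\Omega^2}{v^3}\Big[c_2y_0+\int_{-\delta}^\eta\frac{v^2f}{\Omega^2}\,ds\Big]. \tag{31}
$$
We have $\eta^2\int_{-\delta}^\eta s^{-2}ds\le|\eta|$ and $c_2\eta^2\le\delta_0|\eta|$. The right sides of (31) therefore map this set of functions into itself, with Lipschitz constant at most $M\delta$. For small $\delta_0$ there is a fixed point.

The fixed point is smooth for $\eta<0$ and solves (25)–(27). Its frame $O$ is orthogonal because $S$ is antisymmetric. From (31), (26) and (27),
$$
|\zeta|+|T|+|y-y_0|\le M|\eta|,\qquad |O'|+|\zeta'|+|v'|\le M,\qquad |\eta\ell-1|\le M\eta^2. \tag{32}
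$$

To estimate $\Sigma_{nn}$, combine $y'=(\tau-\beta+T)n'$ with (25) and (27). The terms containing $y$ cancel, leaving
$$
\Big(\frac{v^3\,y\cdot\zeta}{\Omega^2}\Big)'=-\frac{v^2}{\Omega^2}\,\zeta\cdot TJ\zeta .
$$
By (32) the right side is at most $M|\eta|$ in magnitude. The quantity in brackets equals $c_2\,y(-\delta)\cdot y_0$ at $\eta=-\delta$, so it stays above $c_2/2$. Equations (28) and (29) then give
$$
\Sigma_{nn}\ge(c_2-M)\eta^2,\qquad |\Sigma_{n\perp}|\le Mc_1|\eta|. \tag{33}
$$

For the transverse block, use (5) and the expression (A2) for $Z$. The term $-vv'\,n\otimes n$ in $Z$ contributes nothing to the transverse block of $Y$. The rest of $Z$ is $O(\eta)$ with bounded derivative, by (32). Finally,
$$
-\operatorname{tr}Y=(vv')'-2\ell vv'=c_1(2\eta\ell-1)\ge c_1/2 .
$$
Hence
$$
\Sigma_{\perp\perp}\ge(c_1/2-M)\,\mathbb 1. \tag{34}
$$

Fix one $M$ that is valid in (33) and (34). Choose $c_1=2M+2$ and $c_2>M+M^2c_1^2$. Then $\Sigma_{\perp\perp}\ge\mathbb 1$ and its Schur complement is positive, so $\Sigma>0$.

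As $\eta\to0$, the tensor $\Sigma$ stays bounded and (6) gives $\lambda\to9/4$. After shortening the interval we therefore have $H>0$ and, by (7), $0<\mu_{\rm tot}+p_i<2\mu_{\rm tot}$. This is the dominant energy condition.

For completeness of geodesics, write $g=-ds^2+h_s$, where $ds=d\eta/(\Omega\sqrt{1-v^2})$ and so $s\to\infty$. The shape operator of the slices is $H\sqrt{1-v^2}\,\mathbb 1+O(\Omega)$, which is positive near $\eta=0$. Along a future-directed causal geodesic with affine parameter $\sigma$, the energy $ds/d\sigma$ is then nonincreasing. Since the slices are compact, the geodesic is future complete.

### C. A scalar field source

This spacetime solves the Einstein equations with ghost-free scalar fields. We adapt the known fact that the Bianchi identity makes the identity map harmonic when the target metric is the Ricci tensor [18].

Choose a smooth $\epsilon(\eta)$ with $0<\epsilon<\Omega^2\min_i\Sigma_i$, and set
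$$
V=\lambda+\epsilon,\qquad \mathcal G=\mathrm{Ric}-Vg=\Sigma+\epsilon\,\Omega^{-2}(\vartheta^2-\gamma).
$$
Then $V>0$ near $\eta=0$, and $\mathcal G$ is a positive definite invariant metric on an interval times $SU(2)$.

Take this manifold as the target for four fields with Lagrangian $-\frac12\mathcal G_{KL}\,\partial\Phi^K\!\cdot\partial\Phi^L-V(\Phi)$, and let $\Phi$ be the identity map. Einstein's equations read $\mathrm{Ric}=\Phi^*\mathcal G+Vg$, and hold by construction. The scalar equations follow from the Bianchi identity because $d\Phi$ is invertible.

**Result 3.** *There is a globally hyperbolic, future geodesically complete, inflating Bianchi IX universe whose unique energy frame is shear-free and has nowhere vanishing vorticity. It obeys the dominant and the strict null energy conditions, and it is sourced by scalar fields with a positive definite kinetic metric. In every Bianchi IX universe with a rotating shear-free energy frame and the strict null energy condition, the axis precesses and $\dot H\ge\omega^2/v^2$.*

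## VI. Discussion and conclusion

In the models of [3,4], the rotation can be removed by a change of observers. In all three of our constructions it is carried by matter. Results 1 and 2 also mark the limit of the shear-free theorem [6]: a Maxwell field that interacts with the fluid only through gravity is enough to allow rotation and expansion together.

The bound (30) gives an invariant form to the suggestion in [3] that vorticity favors inflation. It implies $\ddot R>0$ for as long as the energy frame rotates without shear and the null energy condition holds. An exit from inflation must therefore produce shear in that frame or end its rotation.

Each construction has a limitation.

- The solutions of Sec. III are local in space, since curl on the whole unit sphere has no eigenvalue in $(0,2)$.
- In Sec. IV the potential is arbitrary, but the equation of state is an output, although it can be made as close to that of radiation as desired.
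- In Sec. V the target metric and the potential are reconstructed from the geometry.

In addition, $A$ depends on time in all three. The exact isotropy of the background radiation found in [2] for constant $A$ does not carry over automatically.

Result 3 is anti-Machian in the sense of Ozsváth and Schücking [12]. The total matter of a closed, expanding world rotates relative to local gyroscopes, with no counterflowing component and no shear. This does not contradict formulations of Mach's principle that count gravitational waves [14] or average over distant matter [19]. Whether a simple Lagrangian fixed in advance can sustain the required precession remains open.

## Appendix

**Curvature.** Use the $\hat g$-orthonormal frame $e_0=\partial_\eta$ together with the horizontal lifts of a frame on $N$. The horizontal derivative is $D_i=\nabla_i-A_i\partial_\eta$. Since $d\vartheta=\vartheta\wedge A'+{*_\gamma W}$, the field $e_0$ has acceleration $a=-A'$ and rotation tensor $w_{ij}=-\frac12\epsilon_{ijk}W_k$. It has no shear or expansion with respect to $\hat g$.

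The Ricci identity for $e_0$ gives the tidal tensor $D_{(i}a_{j)}+a_ia_j+w_{ik}w_{jk}$ and the mixed Ricci components. O'Neill's submersion formula [20] gives the horizontal sectional curvatures $K_\gamma(X_1,X_2)+3w(X_1,X_2)^2$. Thus
$$
\hat R_{00}=D\cdot a+|a|^2+\tfrac12|W|^2,\qquad \hat R_{0i}=D^jw_{ij}+2w_{ij}a^j,
$$
$$
\hat R_{ij}=r_{ij}-D_{(i}a_{j)}-a_ia_j+2w_{ik}w_{jk}.
$$
Here
$$
D_{(i}a_{j)}+a_ia_j=-Z'_{ij},\qquad 2w_{ik}w_{jk}=\tfrac12(|W|^2\delta_{ij}-W_iW_j),
$$
$$
D^jw_{ij}=-\tfrac12(\operatorname{curl}W-A\times W')_i,\qquad 2w_{ij}a^j=(A'\times W)_i .
$$

Using $D\Omega=-\Omega'A$ and $\operatorname{tr}Z=-A\cdot A'$, the Hessian of $\Omega$ is
$$
\Omega_{;00}=\Omega''+\Omega'\operatorname{tr}Z,\qquad
\Omega_{;0i}=-\Omega''A_i-\tfrac12\Omega'(A\times W)_i,\qquad
\Omega_{;ij}=\Omega''A_iA_j-\Omega'Z_{ij}.
$$
Substitution into the conformal transformation law
$$
\mathrm{Ric}=\widehat{\mathrm{Ric}}+2\Omega^{-1}\hat\nabla\hat\nabla\Omega+\big(\Omega^{-1}\hat\Box\Omega-3\Omega^{-2}|d\Omega|_{\hat g}^2\big)\hat g \tag{A1}
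$$
gives (3)–(6).

**Bianchi IX components.** In the notation of Sec. V, the terms of (4) are
$$
\begin{aligned}
BW&=v\big[(\beta^2-y\cdot\zeta)n+\beta y-(\tau+T)\zeta\big],\\
A\times W'&=v\beta(y+\zeta)-vJ(v\zeta)',\\
A'\times W&=-vv'J\zeta-v\beta(y+\zeta)-v\,\big[\zeta\cdot(y+\zeta)\big]n,\\
A\times W&=-v^2J\zeta .
\end{aligned}
$$
The components of $q=0$ along and across $n$ are (26) and (27).

Equations (10) and (25) give
$$
Z=-vv'\,n\otimes n+v\big[\operatorname{sym}(n\otimes J\zeta)+TJ\big], \tag{A2}
$$
$$
r_{nn}=\tfrac12\beta^2-\operatorname{tr}T^2,\qquad r_{n\perp}=\beta y+2Ty .
$$
Differentiating (A2) and using (25) and (27), we find
$$
Y_{nn}-\operatorname{tr}Y=\zeta\cdot(y+\zeta),\qquad Y_{n\perp}=v'Jy+\tfrac12Jf-T(y+\zeta).
$$
Inserting these expressions and (26) into (5) gives (28) and (29).
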